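\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\widehat\mu}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\inte}{int}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{Sharp growth of the isoperimetric residue and shape of large drops outside a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relative isoperimetric problem outside an unbounded convex set $\Cc\subset\R^N$ for large volumes $v$. The isoperimetric residue is the perimeter that the obstacle saves with respect to a ball. When $\Cc$ has asymptotic dimension $1\le k\le N-2$, Fusco, Maggi, Morini and Novack showed that the residue grows at least like $v^{k/2N}$ and at most like $v^{k/N}$, and left its order open. We determine this order for every $N$, $k$ and $\Cc$. Their upper bound is never sharp, and their lower bound is sharp if and only if $k\le2$ and $N\ge k+4$. In $\R^3$ the residue grows like $v^{2/9}$; we compute the exact constant and locate the optimal sets. In every dimension we also estimate their spherical asymmetry.
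\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49Q20, 49Q10; 52A20, 76B45.}

\section{Introduction}

Let $\Cc\subsetneq\R^N$, $N\ge3$, be a closed convex set with nonempty interior, write $\Omega=\R^N\setminus\Cc$, and for $v>0$ consider the exterior isoperimetric problem
\begin{equation}\label{eq:prob}
I_\Cc(v):=\inf\big\{P(E;\Omega):E\subset\Omega,\ |E|=v\big\}.
\end{equation}
Only the part of $\partial E$ away from the obstacle is counted, so \eqref{eq:prob} is the geometric counterpart of a Neumann problem. It describes a weightless drop that meets a solid at a right angle. When $\Cc$ is a cylinder in $\R^3$, this is a drop on a fiber.

Throughout, $r$ is the radius of the ball of volume $v$, and $I_0(v)=N\omega_Nr^{N-1}$ is its perimeter. Clearly $I_\Cc\le I_0$, while Choe, Ghomi and Ritor\'e \cite{CGR} proved that
\begin{equation}\label{eq:CGR}
P(E;\Omega)\ge2^{-1/N}I_0(|E|)\qquad\text{for every bounded }E\subset\Omega.
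\end{equation}
We are interested in the behavior, as $v\to\infty$, of the \emph{isoperimetric residue}
\[
\Rc(v):=I_0(v)-I_\Cc(v).
\]
This depends on the \emph{asymptotic dimension} $k$ of $\Cc$, defined in \cite{FMMN} as the largest dimension of a Kuratowski limit of sets $\lambda_h(\Cc-p_h)$, with $p_h\in\Cc$ and $\lambda_h\to0^+$. Equivalently, $k$ is the largest integer such that $\Cc$ contains $k$-dimensional disks of arbitrarily large radius. The known results are the following.

\begin{theorem}[\cite{FMMN,MN}]\label{thm:known}
Let $k$ be the asymptotic dimension of $\Cc$.
\begin{enumerate}
\item $I_\Cc\equiv2^{-1/N}I_0$ if and only if $k\ge N-1$.
\item If $k=0$, that is, if $\Cc$ is bounded, then $\Rc(v)$ has a finite limit as $v\to\infty$.
\item If $1\le k\le N-2$, then $C^{-1}r^{k/2}\le\Rc(v)\le Cr^{k}$ for $v$ large.
\end{enumerate}
\end{theorem}

The second statement is due to Maggi and Novack \cite{MN}, the others to Fusco, Maggi, Morini and Novack \cite{FMMN}. In the third case the order of growth is left open in \cite{FMMN}, even for a circular cylinder in $\R^3$, and we know of no later improvement. The natural guess is $r^{k/2}$, which is what a round ball saves by grazing the obstacle. Our first result answers the question and shows that this guess is usually wrong.

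\begin{theorem}\label{thm:order}
Let $1\le k\le N-2$, and set
\[
\rho(r):=r^{k-1}+L^k,\qquad
L=L(r):=\begin{cases}
r^{2/3}&\text{if }N-k=2,\\
r^{1/2}(\log r)^{1/4}&\text{if }N-k=3,\\
r^{1/2}&\text{if }N-k\ge4.
\end{cases}
\]
There exist $C,v_0>0$, depending on $\Cc$, such that
\[
C^{-1}\rho(r)\le\Rc(v)\le C\rho(r)\qquad\text{for every }v\ge v_0.
\]
\end{theorem}

Thus $r^{k/2}$ is the right order exactly when $k\le2$ and $N\ge k+4$. The two terms of $\rho$ come from two mechanisms. The drop may be crossed transversally by the obstacle, or it may be tangent to it and bend so as to follow it over a distance of order $L$.

In $\R^3$ the only case left by Theorem \ref{thm:known} is $k=1$. Then, up to a rotation, $\Cc\subset\R\times K$, where the closure $K$ of the projection of $\Cc$ on $\R^2$ is compact (Lemma \ref{lem:structure}). Here we obtain an exact expansion, which also locates the drop.

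\begin{theorem}\label{thm:exact}
Let $N=3$, $k=1$ and $w=\diam K$. As $v\to\infty$:
\begin{enumerate}
\item $I_\Cc(v)=4\pi r^2-3\pi^{-1/3}w^{4/3}r^{2/3}+o(r^{2/3})$;
\item let $E_v\subset\Omega$ and $z_v=(z_v',z_v'')\in\R\times\R^2$ satisfy $|E_v|=v$, $P(E_v;\Omega)=I_\Cc(v)+o(r^{2/3})$ and $|E_v\triangle B_r(z_v)|=o(v)$. Then $|z_v''|/r\to1$, and the length of the projection of $K$ on the line orthogonal to $z''_v$ tends to $w$.
\end{enumerate}
\end{theorem}

In other words, a large drop sits beside the fiber, on a side from which the fiber looks widest. The centers $z_v$ exist by our last result, which says that sets of low energy are nearly spherical. Let $\alpha(E):=\min_z|E\triangle B_r(z)|/v$ be the Fraenkel asymmetry of a set of volume $v$.

\begin{theorem}\label{thm:shape}
Let $1\le k\le N-2$. There exist $c,C,v_0>0$ such that every $E\subset\Omega$ with $|E|=v\ge v_0$ satisfies
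\[
P(E;\Omega)\ge I_0(v)\big(1+c\,\alpha(E)^2\big)-C\rho(r).
\]
In particular, $\alpha(E)^2\le C\rho(r)r^{1-N}$ whenever $P(E;\Omega)\le I_0(v)$.
\end{theorem}

For $N\ge4$ we determine the order of $\Rc$ but not a leading constant.

The scheme of the proofs is taken from the work of Ferreri, Mazzoleni, Pellacci and Verzini \cite{FMPV} on a different problem, the minimization of a weighted Neumann eigenvalue for small volumes. There, following del Pino and Felmer \cite{dPF}, the optimizer is turned into a competitor for a limit problem in $\R^N$, which gives the sharp lower bound without any linearization. The quantitative stability of the limit problem then converts the energy expansion into an estimate for a polar parameterization of the optimal set.

Here the limit problem is the Euclidean isoperimetric one, and the competitor is obtained by filling the obstacle. The new difficulty is that the cost of this operation is proportional to the size $\ell$ of the contact region, which is unknown. We therefore use the two steps in a loop. The stability theorem of Fusco and Julin \cite{FJ} bounds the oscillation of the normal in terms of $\ell$. This forces most contact points to have almost the same distance from the center of the drop. Since they also lie near a $k$-plane, there cannot be many of them, and this bounds $\ell$.

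Several other tools are borrowed. The penalization in Section \ref{sec:fill} is in the spirit of \cite{CL}. The maximal function argument in Section \ref{sec:polar} adapts the Lipschitz approximation of perimeter minimizers \cite[Ch.~23]{Maggi}. Section \ref{sec:exact} uses the spectral gap of the sphere as in \cite{Fuglede}, and the classical method of inner variations and quadratic differentials.

\medskip
\textbf{Structure of the paper.} In Section \ref{sec:below} we build competitors and bound $\Rc$ from below. In Section \ref{sec:fill} we turn an arbitrary subset of $\Omega$ into a competitor in $\R^N$. Section \ref{sec:polar} estimates the contact region and completes the proofs of Theorems \ref{thm:order} and \ref{thm:shape}. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}.

\medskip
\textbf{Notation.}
\begin{itemize}
\item From now on $1\le k\le N-2$, $n:=N-1$, $m:=N-k\ge2$, and $r$ is large. Points of $\R^N$ are written $p=(x,y)\in\R^k\times\R^m$.
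\item $B_s(p)$ is a ball of $\R^N$, $B^d_s$ a ball of $\R^d$, and $\omega_d=|B_1^d|$. For a subset $U$ of a sphere, $|U|=\Hc^n(U)$, and $(u)_U$ is the mean of $u$ on $U$.
\item $\partial^*F$ is the reduced boundary of $F$, $\nu$ its outer normal, and $P(F;A)=\Hc^n(\partial^*F\cap A)$.
\item For $s\ge1$, $\psi(s)$ equals $s^{1/2}$ if $m=2$, $(\log(2+s))^{1/2}$ if $m=3$, and $1$ if $m\ge4$. Thus
\begin{equation}\label{eq:psi}
1\le\psi(s)\le\psi(\lambda s)\le\lambda^{1/2}\psi(s)\ \text{ for }\lambda\ge1,\qquad cL^2\le r\psi(L)\le CL^2.
\end{equation}
\item $c,C$ are positive constants depending only on $\Cc$; $C_A$ may also depend on $A$.
\end{itemize}

\section{Bounds from below for the residue}\label{sec:below}

We first compare $\Cc$ with a cylinder. A description of this kind goes back to \cite{FMMN}; we include a proof of the form that we need.

\begin{lemma}\label{lem:structure}
Up to a rotation, the closure $K$ of the projection of $\Cc$ on $\R^m$ is compact. Moreover, for every compact $K'\subset\inte K$ and every $R>0$, there is $x_0\in\R^k$ such that $B^k_R(x_0)\times K'\subset\Cc$.
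\end{lemma}
\begin{proof}
Assume $0\in\Cc$, and let $M$ bound the radii of the $(k+1)$-dimensional disks in $\Cc$. At most $k$ semiaxes of the John ellipsoid of $\Cc\cap\overline B_R$ exceed $M$. Hence $\Cc\cap\overline B_R$ lies within distance $2NM$ of a $k$-dimensional subspace. Letting $R\to\infty$ along a sequence for which these subspaces converge, we get the first claim.

Take $k$-dimensional disks $\Delta_h\subset\Cc$ with diverging radii and centers $(x_h,y_h)$, where $y_h\to\bar y\in K$. Since $K$ is bounded, their directions converge to $\R^k\times\{0\}$. For $\eps\in(0,1)$ we have $(1-\eps)\Cc+\eps\Delta_h\subset\Cc$. So a subsequence of $\Cc-(\eps x_h,0)$ has a Kuratowski limit containing $\R^k\times((1-\eps)K+\eps\bar y)$. If $\eps$ is small, $\overline B{}^k_R\times K'$ is a compact subset of the interior of this limit. By convexity it is eventually contained in $\Cc-(\eps x_h,0)$.
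\end{proof}

Our statements are invariant under similarities, so we assume $\diam K\le1/2$ and put the origin of $\R^m$ at an interior point of $K$. In particular $\Cc\subset\R^k\times B_1^m$. Given a center $z$, we write $\Sp=\partial B_r(z)$ and let $\Pi(p)=z+r(p-z)/|p-z|$ be the radial projection on $\Sp$.

\begin{lemma}\label{lem:comp}
Let $K'\subset\inte K$ be compact, and let $z=(0,z'')$ with $r/2\le|z|\le r$. Let $\varphi=\varphi_r$ be Lipschitz on $\Sp$, with $\|\varphi\|_\infty=o(r)$ and support within distance $o(r)$ of the point $z-rz/|z|$. Set $F=\{p:|p-z|<r+\varphi(\Pi(p))\}$. Then
\[
\Rc(v)\ge\Hc^n\big(\partial F\cap(\R^k\times K')\big)-\frac nr\big|F\cap(\R^k\times K)\big|-\Big(\frac12+o(1)\Big)\int_\Sp|\nabla\varphi|^2-Cr^{k-3}.
\]
\end{lemma}
\begin{proof}
Translating $\Cc$ along $\R^k$, we may assume $B^k_{2r}\times K'\subset\Cc$. Let $\eta\ge0$ be a fixed smooth bump on the unit sphere, transported to $\Sp$ so that it is supported in $\{(\theta-z)\cdot z>0\}$. The cone with vertex $z$ over this hemisphere meets neither $\Cc$ nor the support of $\varphi$. Let $F'$ be the set with radial function $f=r+\varphi+\tau\eta$. We can choose $\tau$ so that
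\[
|F'\setminus\Cc|=v,\qquad|\tau|\le Cr^{-n}(\|\varphi\|_{L^1}+r^k).
\]
By the Poincar\'e inequality on a cap of radius $o(r)$, $\|\varphi\|_{L^1}^2=o(r^{n+2})\int|\nabla\varphi|^2$. As $n\ge k+1$, it follows that
\[
\int_\Sp|\nabla(\tau\eta)|^2\le C\tau^2r^{n-2}\le o(1)\int_\Sp|\nabla\varphi|^2+Cr^{k-3}.
\]
Using $\sqrt{1+t}\le1+t/2$ and $t^n\le(nt^N+1)/N$, we find
\[
P(F')\le\int_\Sp\Big(\frac fr\Big)^n+\frac12\Big(\frac fr\Big)^{n-2}|\nabla f|^2\le\frac nr|F'|+\frac vr+\Big(\frac12+o(1)\Big)\int_\Sp|\nabla f|^2.
\]
Since $|F'|=v+|F\cap\Cc|$, $I_0(v)=Nv/r$ and $I_\Cc(v)\le P(F')-\Hc^n(\partial F\cap\Cc)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:below}
$\Rc(v)\ge c\rho(r)$ for $v$ large.
\end{proposition}
\begin{proof}
Let $K'\subset\inte K$ be a closed ball centered at $0$, and let $a>0$ be small.

\emph{Step 1. Transversal balls.} Take $\varphi=0$ and $|z|^2=(1-a^2)r^2$. Then
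\[
|B_r(z)\cap(\R^k\times K)|=\omega_k\int_K(r^2-|y-z''|^2)^{k/2}\,dy.
\]
The area term in Lemma \ref{lem:comp} is the derivative in $r$, at fixed $z$, of the same integral over $K'$. Therefore
\[
\Rc(v)\ge\omega_k\big(k|K'|a^{k-2}-n|K|a^k+o(1)\big)r^{k-1}\ge cr^{k-1}.
\]

\emph{Step 2. Flattened tangent balls.} Take $z=-re_N$. We use $\xi=(x,y')\in\R^k\times\R^{m-1}=\{p_N=0\}$ as a coordinate on $\Sp$, through $\Pi$. This chart is $(1+o(1))$-bi-Lipschitz for $|\xi|=o(r)$. Wherever $\varphi$ equals
\[
\varphi_0(\xi):=\sqrt{r^2+|\xi|^2}-r,
\]
the point $(\xi,0)$ belongs to $\partial F$.

Let $\lambda=aL$ and $\varphi=\eta_1(x/\lambda)\eta_2(y')\varphi_0$. Here $\eta_1$ is a cutoff between $B_1^k$ and $B_2^k$, while $\eta_2=1$ on $B_1^{m-1}$, $\eta_2=0$ outside $B^{m-1}_\lambda$, and
\[
\int_{\R^{m-1}}|\nabla\eta_2|^2+\lambda^{-2}\eta_2^2\le C\psi(\lambda)^{-2}.
\]
One takes $\eta_2$ affine in $|y'|$ if $m=2$, affine in $\log|y'|$ if $m=3$, and supported in $B_2^{m-1}$ if $m\ge4$. On the support of $\varphi$ we have $\varphi_0+\lambda|\nabla\varphi_0|\le C\lambda^2/r$. Hence, by \eqref{eq:psi},
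\[
\int_\Sp|\nabla\varphi|^2\le C\frac{\lambda^{4+k}}{r^2\psi(\lambda)^2}\le Ca^3\lambda^k.
\]
The area term is at least $c\lambda^k$, and $|F\cap(\R^k\times K)|\le CL^k$. For $a$ small we obtain $\Rc(v)\ge cL^k-Cr^{k-3}$. Together with Step 1, this is the claim.
\end{proof}

In dimension three the best way of flattening is given by a planar problem. For a compact set $S\subset\R$ let
\[
e(S):=\inf\Big\{\int_{\R^2}|\nabla\Phi|^2:\Phi\in H^1_{\rm loc}(\R^2),\ \Phi(t,0)=\frac{t^2}2\text{ for a.e. }t\in S\Big\}.
\]
If $S=[t_0-b,t_0+b]$, the Joukowski map turns this into the Dirichlet problem outside the unit disk, with datum $\text{const}+t_0b\cos\vartheta+\frac{b^2}4\cos2\vartheta$. So the minimizer is bounded, and
\begin{equation}\label{eq:interval}
e([t_0-b,t_0+b])=\pi t_0^2b^2+\frac{\pi b^4}8.
\end{equation}
We also note that
\begin{equation}\label{eq:max}
\max_{b\ge0}\Big(2bw-\frac{\pi b^4}{16}\Big)=3\pi^{-1/3}w^{4/3},\qquad\text{attained at }b=2(w/\pi)^{1/3}.
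\end{equation}

\begin{proposition}\label{prop:below3}
If $N=3$ and $k=1$, then $\liminf_{v\to\infty}\Rc(v)/L\ge3\pi^{-1/3}w^{4/3}$.
\end{proposition}
\begin{proof}
Given $w'<w$, choose coordinates in $\R^2$ so that the segment $K'=[-w'/2,w'/2]\times\{0\}$ lies in $\inte K$. Let $\Phi$ attain $e([-b,b])$, and let $\chi\in C_c^\infty(\R^2)$ equal $1$ near the slit $[-b,b]\times\{0\}$. The function $\Phi-\chi|\xi|^2/2$ is bounded and vanishes on the slit. Using a logarithmic cutoff at infinity, we can approximate it in the Dirichlet seminorm by smooth functions $\Theta$ with compact support disjoint from the slit.

In the setting of Step 2 above, take
\[
\varphi(\xi)=\chi(\xi/L)\varphi_0(\xi)+r^{1/3}\Theta(\xi/L).
\]
For $r$ large, $\varphi=\varphi_0$ on $[-bL,bL]\times[-1,1]$, and $|F\cap(\R\times K)|=O(L)$. Moreover $r^{-1/3}\varphi_0(L\xi)\to|\xi|^2/2$ in $C^1_{\rm loc}$. Lemma \ref{lem:comp} gives
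\[
\liminf_{v\to\infty}\frac{\Rc(v)}L\ge2bw'-\frac12\int_{\R^2}\Big|\nabla\Big(\chi\frac{|\xi|^2}2+\Theta\Big)\Big|^2.
\]
The right-hand side can be made arbitrarily close to $2bw-\pi b^4/16$, and we conclude by \eqref{eq:max}.
\end{proof}

\section{Density estimates and filling of the obstacle}\label{sec:fill}

In this section and the next one, $E\subset\Omega$ is any set with
\begin{equation}\label{eq:delta}
|E|=v,\qquad\delta:=P(E;\Omega)-I_0(v)\le I_0(v).
\end{equation}
All estimates, including the terms $o(1)$ as $r\to\infty$, are uniform in $E$.

We replace $E$ with a minimizer $G$ of
\[
P(G;\Omega)+\frac{2N}r|G\triangle E|
\]
among the measurable subsets of $\Omega$. It exists by compactness and lower semicontinuity in $L^1_{\rm loc}(\Omega)$. Comparison with $E$ yields
\begin{equation}\label{eq:G}
P(G;\Omega)+\frac{2N}r|G\triangle E|\le I_0(v)+\delta,
\end{equation}
whence $|G|\le2v$. As $\partial\Omega$ is locally Lipschitz, $G$ has locally finite perimeter in $\R^N$. Let $\Gamma$ be the closure in $\R^N$ of $\partial^*G\cap\Omega$.

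\begin{lemma}\label{lem:density}
There is $\kappa\in(0,1/8)$, depending only on $N$, such that for $p\in\Gamma$ and $0<s\le\kappa r$,
\[
|G\cap B_s(p)|\ge cs^N,\qquad|(\Omega\setminus G)\cap B_s(p)|\ge cs^N.
\]
\end{lemma}
\begin{proof}
The function $V(s)=|G\cap B_s(p)|$ is positive. Comparing $G$ with $G\setminus B_s(p)$ we get $P(G;\Omega\cap B_s(p))\le V'+2NV/r$ for a.e.\ $s$. By \eqref{eq:CGR},
\[
cV^{n/N}\le P(G\cap B_s(p);\Omega)\le2V'+C\frac srV^{n/N}.
\]
For $s\le\kappa r$ we absorb the last term and integrate. The second bound follows in the same way, by comparison with $G\cup(B_s(p)\cap\Omega)$.
\end{proof}

For $j\in\Z^k$ let $Q_j=j+[0,1)^k$ and $Z_j=(j+(-1,2)^k)\times B_2^m$. The contact region is described by
\[
\Sigma:=\{j\in\Z^k:Z_j\cap\Gamma\ne\emptyset\},\qquad\ell:=\#\Sigma.
\]
By Lemma \ref{lem:density} and $|G|\le2v$, the set $\Gamma$ is covered by at most $C$ balls of radius $r$. Hence
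\begin{equation}\label{eq:apriori}
\ell\le Cr^k.
\end{equation}

The open set $Z_j\setminus\Cc$ is connected. Indeed, by convexity, from each of its points one can move along a segment with $x$ fixed, without meeting $\Cc$, and reach the shell $Z_j\cap\{1<|y|<2\}$. This shell is connected because $m\ge2$. So, if $j\notin\Sigma$, the characteristic function of $G$ is a.e.\ constant on $Z_j\setminus\Cc$. We call such a $j$ \emph{wet} if the constant is $1$. There are finitely many wet indices, since $|G|<\infty$. Our competitor in $\R^N$ and its isoperimetric deficit are
\[
F:=G\cup\bigcup_{j\text{ wet}}\big(\Cc\cap(Q_j\times\R^m)\big),\qquad D:=P(F)-I_0(|F|)\ge0.
\]

\begin{lemma}\label{lem:fill}
The set $\partial^*F\cap\Cc$ is covered by the sets $Q_i\times K$ such that $|i-j|_\infty\le1$ for some $j\in\Sigma$. Moreover, for a constant $C_0$,
\begin{equation}\label{eq:fill}
P(F;\Cc)\le C_0\ell,\qquad D+\frac cr|F\triangle E|\le\delta+P(F;\Cc).
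\end{equation}
\end{lemma}
\begin{proof}
Suppose that neither $i$ nor its neighbors are in $\Sigma$. Their shells overlap that of $i$, so either all of them are wet or none is, and $Z_i\cap\partial^*F=\emptyset$. This proves the first claim. In each remaining set $Q_i\times K$, the set $\partial^*F\cap\Cc$ lies in $\partial\Cc\cup(\partial Q_i\times K)$. By convexity $\Hc^n(\partial\Cc\cap Z_i)\le P(Z_i)$, and the bound on $P(F;\Cc)$ follows.

Since $P(F)=P(G;\Omega)+P(F;\Cc)$, inequality \eqref{eq:G} reads
\[
D+I_0(|F|)-I_0(v)+\frac{2N}r|G\triangle E|\le\delta+P(F;\Cc).
\]
If $|F|\le v$, concavity gives $I_0(|F|)-I_0(v)\ge-\frac Nr(v-|F|)\ge-\frac Nr|G\triangle E|$. If $|F|>v$, then $|F|\le Cv$ by \eqref{eq:delta} and \eqref{eq:apriori}, so $I_0(|F|)-I_0(v)\ge\frac cr(|F|-v)$. It remains to observe that $|F\triangle E|\le2|G\triangle E|+(|F|-v)^+$, because $G\subset F$.
\end{proof}

\section{Polar parameterization and size of the contact region}\label{sec:polar}

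We shall improve \eqref{eq:apriori} as follows.

\begin{proposition}\label{prop:key}
If $\delta\le C_0\ell$, then $\ell\le C\rho(r)$.
\end{proposition}

We use the stability of the limit problem in its strong form.

\begin{theorem}[Fusco--Julin \cite{FJ}]\label{thm:FJ}
If $F\subset\R^N$ has finite perimeter and $|F|=\omega_Nr_F^N\in(0,\infty)$, there is $z\in\R^N$ such that
\[
\frac{|F\triangle B_{r_F}(z)|^2}{r_F^{N+1}}+\int_{\partial^*F}\Big|\nu-\frac{p-z}{|p-z|}\Big|^2d\Hc^n\le C(N)\big(P(F)-I_0(|F|)\big).
\]
\end{theorem}

Two of our theorems follow directly from these statements.

\begin{proof}[Proof of Theorems \ref{thm:order} and \ref{thm:shape}]
As $\alpha(E)\le2$, in Theorem \ref{thm:shape} we may assume \eqref{eq:delta}. If $\delta>C_0\ell$, then $\delta+C_0\ell\le2\delta$. Otherwise $-C_0\ell\le\delta$ by \eqref{eq:fill}, and $\ell\le C\rho$ by Proposition \ref{prop:key}. In both cases
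\[
D+\frac cr|F\triangle E|\le2\delta+C\rho(r).
\]
The left-hand side is at least $cr^n\alpha(E)^2$. This is clear if $|F\triangle E|\ge v/2$. If not, it follows from Theorem \ref{thm:FJ} and the inequality $|E\triangle B_r(z)|\le2|F\triangle E|+|F\triangle B_{r_F}(z)|$. Theorem \ref{thm:shape} is proved. It implies $\Rc\le C\rho$, and Proposition \ref{prop:below} completes the proof of Theorem \ref{thm:order}.
\end{proof}

In the rest of the section we prove Proposition \ref{prop:key}, so we assume $\delta\le C_0\ell$ and $\ell\ge1$. By \eqref{eq:apriori} and \eqref{eq:fill},
\begin{equation}\label{eq:small}
D+r^{-1}|F\triangle E|\le C\ell\le Cr^{n-1},\qquad\text{and so}\quad|r_F-r|\le C.
\end{equation}
Let $z$ be given by Theorem \ref{thm:FJ}. Moving the origin of $\R^k$, we write $z=(0,z'')$. We define $\Sp$ and $\Pi$ as before, and
\[
X(p)=\frac{p-z}{|p-z|},\qquad\mu=(1-\nu\cdot X)\,\Hc^n|_{\partial^*F},\qquad\hmu(U)=\mu(\Pi^{-1}(U))\ \text{ for }U\subset\Sp.
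\]
Since $1-\nu\cdot X=\frac12|\nu-X|^2$, we have
\begin{equation}\label{eq:mu}
\mu(\R^N)\le C\ell,\qquad|F\triangle B_r(z)|=o(r^N).
\end{equation}
By Lemma \ref{lem:density}, both $F$ and its complement fill a fixed fraction of $B_s(p)$ for $p\in\Gamma$ and $s\le\kappa r$. Also, $\partial^*F$ lies within bounded distance of $\Gamma$. Thus \eqref{eq:mu} implies
\begin{equation}\label{eq:annulus}
|p-z|=(1+o(1))r\qquad\text{on }\Gamma\cup\partial^*F,
\end{equation}
and $B_{r/2}(z)\subset F\subset B_{2r}(z)$ up to null sets. Note that $\Pi$ is $2$-Lipschitz outside $B_{r/2}(z)$.

The set $F$ need not be a radial graph. As a substitute for its polar parameterization we take
\[
u(\theta):=\Hc^1\big(F\cap\Pi^{-1}(\theta)\big),\qquad\theta\in\Sp.
\]
We apply the slicing theorem \cite[Thm.~3.108]{AFP} in polar coordinates. For a.e.\ $\theta$, the ray $\Pi^{-1}(\theta)$ meets $\partial^*F$ at finitely many points, which are the endpoints of the slice of $F$ other than $z$. The signs of $\nu\cdot X$ at these points alternate, and the first and last are positive. By the area formula, for every Borel set $Y\subset\R^N$,
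\begin{equation}\label{eq:area}
\int_{\partial^*F\cap Y}\frac{r^n}{|p-z|^n}\,\nu\cdot X\,d\Hc^n=\int_\Sp\ \sum_{\partial^*F\cap Y\cap\Pi^{-1}(\theta)}\sgn(\nu\cdot X)\,d\theta.
\end{equation}
Let $\mathcal N\subset\Sp$ be the set of directions with more than one crossing. For a.e.\ $\theta\notin\mathcal N$, the slice of $F$ is the segment of length $u(\theta)$ issuing from $z$.

\begin{lemma}\label{lem:polar}
We have $u\in BV(\Sp)$ and, for every Borel set $U\subset\Sp$,
\begin{gather}
P(F;\Pi^{-1}(U))\le(1+o(1))\big(|U|+\hmu(U)\big),\qquad|\mathcal N\cap U|\le C\hmu(U),\label{eq:per}\\
|Du|(U)\le(1+o(1))\sqrt{2\hmu(U)\big(|U|+\hmu(U)\big)}.\label{eq:Du}
\end{gather}
\end{lemma}
\begin{proof}
For $Y=\Pi^{-1}(U)$ the right-hand side of \eqref{eq:area} is $|U|$. With \eqref{eq:annulus}, this gives the first inequality. The second follows by taking $Y=\Pi^{-1}(U)\cap\{\nu\cdot X<0\}$. If $V$ is a smooth tangent field on $\Sp$, the divergence theorem in $F\setminus B_{r/2}(z)$ gives
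\[
\int_\Sp u\,\mathrm{div}_\Sp V=\int_{\partial^*F}\frac{r^{n-1}}{|p-z|^{n-1}}\,V(\Pi(p))\cdot\nu_\tau\,d\Hc^n,\qquad\nu_\tau:=\nu-(\nu\cdot X)X.
\]
As $|\nu_\tau|^2\le2(1-\nu\cdot X)$, inequality \eqref{eq:Du} follows from \eqref{eq:per} and Cauchy--Schwarz.
\end{proof}

Let $U_s(\theta)=\Sp\cap B_s(\theta)$. By \eqref{eq:Du} and the Poincar\'e inequality on spherical caps, for $U=U_s(\theta)$ with $s\le16r$ we have
\begin{equation}\label{eq:poinc}
\frac1{|U|}\int_U|u-(u)_U|\le Cs\left[\Big(\frac{\hmu(U)}{s^n}\Big)^{1/2}+\frac{\hmu(U)}{s^n}\right].
\end{equation}
For each $j\in\Sigma$ we choose $p_j=(x_j,y_j)\in Z_j\cap\Gamma$, and set $\theta_j=\Pi(p_j)$ and $t_j=|p_j-z|$.

\begin{lemma}\label{lem:mult}
For $\theta\in\Sp$ and $s\ge1$,
\[
\#\{j\in\Sigma:\theta_j\in U_s(\theta)\}\le Cs^k\big(1+s^{-n}\hmu(U_{2s}(\theta))\big).
\]
\end{lemma}
\begin{proof}
For $s\ge\kappa r$ use \eqref{eq:apriori}. Otherwise choose a maximal $s$-separated family among the points $p_j$ in question, and let $q$ be its cardinality. The balls of radius $s/2$ around its points are disjoint and lie in $\Pi^{-1}(U_{2s}(\theta))$. By Lemma \ref{lem:density} and the relative isoperimetric inequality in a ball, $F$ has perimeter at least $cs^n$ in each of them. So \eqref{eq:per} gives $q\le C(1+s^{-n}\hmu(U_{2s}(\theta)))$. Finally, a ball of radius $s$ meets at most $Cs^k$ of the sets $Z_j$.
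\end{proof}

The next lemma is the main step: the distances $t_j$ vary slowly on most of $\Sigma$.

\begin{lemma}\label{lem:regular}
Let $A$ be a sufficiently large constant, and let $r$ be large depending on $A$. There is $\Sigma_A\subset\Sigma$ with $\#(\Sigma\setminus\Sigma_A)\le C\ell/A$, where $C$ does not depend on $A$, such that for $i,j\in\Sigma_A$,
\begin{gather}
|t_j-(u)_{U_s(\theta_j)}|\le C_A\psi(s)\qquad\text{if }A^2\le s\le16r,\label{eq:height}\\
|t_i-t_j|\le C_A\psi(1+|x_i-x_j|).\label{eq:pair}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Step 1. A maximal function bound.} Let $\Sigma'$ be the set of $j\in\Sigma$ such that
\begin{equation}\label{eq:good}
\hmu(U_s(\theta_j))\le As^k\qquad\text{for all }s\ge A^2.
\end{equation}
Note that $As^k\le s^n/A$ in this range, since $n\ge k+1$. For $j\notin\Sigma'$ choose a radius $s_j$ that violates \eqref{eq:good} and exceeds half the supremum of such radii. Then the inequality in \eqref{eq:good} holds at $s=10s_j$, and Lemma \ref{lem:mult} gives
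\[
\#\{i:\theta_i\in U_{5s_j}(\theta_j)\}\le Cs_j^k\le\frac CA\hmu(U_{s_j}(\theta_j)).
\]
By Vitali's covering lemma and \eqref{eq:mu}, $\#(\Sigma\setminus\Sigma')\le C\ell/A$.

\emph{Step 2. The smallest scale.} Let $j\in\Sigma'$, $s=A^2$ and $U=U_s(\theta_j)$. By \eqref{eq:per} and \eqref{eq:poinc}, the set
\[
U'=U\cap\big(\mathcal N\cup\{|u-(u)_U|>s\}\big)
\]
has measure at most $CA^{-1/2}s^n$. The ball $B_{s/4}(p_j)$ projects into $U$, and its part over $U'$ has volume at most $CA^{-1/2}s^N$. For $A$ large, Lemma \ref{lem:density} shows that its part over $U\setminus U'$ meets both $F$ and the complement of $F$ in positive measure. The first fact gives $t_j\le(u)_U+2s$, and the second gives $t_j\ge(u)_U-2s$.

\emph{Step 3. The case $m\ne3$.} For $j\in\Sigma'$ and $A^2\le s\le16r$, from \eqref{eq:poinc} and \eqref{eq:good} we get
\begin{equation}\label{eq:osc}
\frac1{|U_s(\theta_j)|}\int_{U_s(\theta_j)}|u-(u)_{U_s(\theta_j)}|\le C_As^{(3-m)/2}.
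\end{equation}
If $m\ne3$, we sum over dyadic radii and use Step 2. This gives \eqref{eq:height} with $\Sigma_A=\Sigma'$.

\emph{Step 4. The case $m=3$.} The previous sum would give $\log s$ instead of its square root, so we use caps that move away from the obstacle. Let $\mathbf e$ be a unit vector orthogonal to $\R^k\times\{0\}$ and to $z$. Then $|(\theta_j-z)\cdot\mathbf e|\le4$. Let $s$ range over the numbers $2^hA^2\le r/8$, $h=0,1,\dots$. Define $V_{j,s}$ as the cap of radius $s/2$ whose center is reached from $\theta_j$ by an arc of length $s$ of the meridian directed to $z+r\mathbf e$. Then
\[
V_{j,s}\subset U_{2s}(\theta_j)\cap W_s,\qquad W_s:=\{\theta\in\Sp:s/4\le(\theta-z)\cdot\mathbf e\le2s\},
\]
and $|V_{j,s}\cap V_{j,2s}|\ge cs^n$. The bands $W_s$ have bounded overlap. If $j\in\Sigma'$ and $V_{i,s}$ meets $V_{j,s}$, then $\theta_i\in U_{4s}(\theta_j)$. By Lemma \ref{lem:mult} and \eqref{eq:good}, this happens for at most $Cs^k$ indices $i$. Setting $a_{j,s}=s^{-k}\hmu(V_{j,s})$, we infer
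\[
\sum_{j\in\Sigma'}\sum_sa_{j,s}\le C\sum_s\hmu(W_s)\le C\ell.
\]
Let $\Sigma_A=\{j\in\Sigma':\sum_sa_{j,s}\le A\}$; this discards at most $C\ell/A$ further indices. Since $n=k+2$, for $j\in\Sigma_A$ the mean oscillation of $u$ on $V_{j,s}$ is at most $C_Aa_{j,s}^{1/2}$, by \eqref{eq:poinc}. Cauchy--Schwarz then gives
\[
|(u)_{V_{j,s}}-(u)_{V_{j,A^2}}|\le C_A\sum_{s'\le s}a_{j,s'}^{1/2}\le C_A(\log s)^{1/2}.
\]
By \eqref{eq:osc}, passing from $V_{j,s}$ to $U_{2s}(\theta_j)$ changes the mean by at most $C_A$. The same holds when the radius of $U_s(\theta_j)$ changes by a bounded factor. With Step 2, this proves \eqref{eq:height}.

\emph{Conclusion.} Given $i,j\in\Sigma_A$, let $s=\max\{A^2,2|p_i-p_j|\}\le8r$, so that $U_s(\theta_i)\subset U_{2s}(\theta_j)$. By \eqref{eq:osc}, the means of $u$ on these caps differ by at most $C_A\psi(s)$. Hence \eqref{eq:height} implies \eqref{eq:pair}.
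\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $A$ so large that $\#\Sigma_A\ge\ell/2$. Since $|y_j|\le2$ and $|z|\le3r$, we have $t_j^2=|x_j|^2+|z|^2+O(r)$. Thus \eqref{eq:pair} gives
\begin{equation}\label{eq:squares}
\big||x_i|^2-|x_j|^2\big|\le C_Ar\,\psi(1+|x_i-x_j|)\qquad\text{for }i,j\in\Sigma_A.
\end{equation}
Let $d=\max_{j\in\Sigma_A}|x_j|\le2r$, and let $M$ be large, depending on $A$. If $d\le ML$, then $\#\Sigma_A\le C_AL^k$ and we are done.

If $d>ML$, then by \eqref{eq:psi} the right-hand side of \eqref{eq:squares} is at most $d^2/2$. Hence $|x_j|\ge d/2$ for every $j\in\Sigma_A$, and
\[
\big||x_i|-|x_j|\big|\le C_A\frac rd\,\psi(1+|x_i-x_j|).
\]
The last quantity is at most $\frac12|x_i-x_j|$ as soon as $|x_i-x_j|\ge\sigma$, where $\sigma\ge2$ is given by
\[
\sigma=C_A\Big(\frac rd\Big)^2\ \ (m=2),\qquad\sigma=C_A\frac rd\sqrt{\log\Big(2+\frac rd\Big)}\ \ (m=3),\qquad\sigma=C_A\frac rd\ \ (m\ge4).
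\]
Cover $\partial B^k_d$ with at most $Cd^{k-1}$ sets of diameter at most $1$. If $x_i$ and $x_j$ project radially into the same set, then $|x_i-x_j|\le1+\big||x_i|-|x_j|\big|$, and therefore $|x_i-x_j|\le\sigma$. So the points that project into one set lie in a tube of radius $1$ and length $2\sigma$, and they account for at most $C\sigma$ indices. We conclude that
\begin{equation}\label{eq:count}
\#\Sigma_A\le Cd^{k-1}\sigma\qquad\text{if }d>ML.
\end{equation}
If $m\ne3$, this bound is a power of $d$. It has order $L^k$ at $d=L$ and order $r^{k-1}$ at $d=2r$, so it is at most $C_A\rho(r)$. If $m=3$ and $k\le2$, it is at most $C_ArL^{k-2}\sqrt{\log r}=C_AL^k$. If $m=3$ and $k\ge3$, it equals $C_Ar^{k-1}(d/r)^{k-2}\sqrt{\log(2+r/d)}\le C_Ar^{k-1}$.
\end{proof}

\section{Exact expansion in dimension three}\label{sec:exact}

From now on $N=3$, $k=1$ and $L=r^{2/3}$. In the blow-up at scale $L$, the contact region becomes a compact subset of $\R$ about which nothing is known in advance. So we first show that centered intervals are optimal for the planar problem.

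\begin{proposition}\label{prop:planar}
For every compact $S\subset\R$ we have $e(S)\ge\frac\pi8\big(\frac{|S|}2\big)^4$.
\end{proposition}
\begin{proof}
\emph{Step 1. Optimal finite unions of intervals exist.} Fix $b>0$ and $q\ge1$. We minimize $e$ among the unions of at most $q$ compact intervals with total length $2b$. The $H^{1/2}$ trace inequality gives
\[
Ce(S)\ge\int_S\int_S(t+t')^2\,dt\,dt'\ge2|S|\int_St^2\,dt.
\]
So, along a subsequence of a minimizing sequence, each component either converges to a nondegenerate interval or has length tending to $0$. The limit intervals form an admissible set $S$. The corresponding functions are bounded in $H^1_{\rm loc}$, and their traces converge in $L^2_{\rm loc}$ up to a subsequence. By lower semicontinuity, $S$ is optimal. We write it as a disjoint union of intervals $[a_i,b_i]$, with $a_i<b_i$.

\emph{Step 2. An optimal union is an interval.} The function $\Phi$ attaining $e(S)$ is unique, hence even in $\xi_2$. It is harmonic outside $S$ and, having finite energy, at infinity. With $\zeta=\xi_1+\mathrm i\xi_2$, set
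\[
\Psi=\Phi-\tfrac12\Rea\zeta^2,\qquad g=\partial_1\Psi-\mathrm i\,\partial_2\Psi.
\]
Then $g$ is holomorphic outside $S$, real on $\R\setminus S$, and $g=-\zeta+O(|\zeta|^{-2})$ at infinity. Since $\Psi=0$ on $S$, the two boundary values of $g$ on the interior of $S$ are imaginary and opposite. So $g^2$ extends holomorphically across it. Being locally integrable, $g^2$ has at most simple poles at the endpoints; in particular $\Psi$ is continuous. Hence
\[
g^2=\zeta^2+\sum_i\Big(\frac{\beta_i}{\zeta-b_i}-\frac{\alpha_i}{\zeta-a_i}\Big),
\]
and $\alpha_i,\beta_i\ge0$ because $g^2\ge0$ on $\R\setminus S$.

Let $\eta$ be a real cutoff function, equal to $1$ near $b_i$ and supported in a small disk. Define $\Psi_\eps$ by $\Psi_\eps(\zeta+\eps\eta(\zeta))=\Psi(\zeta)$. Then $\Phi_\eps=\Psi_\eps+\frac12\Rea\zeta^2$ is admissible for the set in which $b_i$ is replaced by $b_i+\eps$. Since $\Rea\zeta^2$ is harmonic and $\Psi_\eps-\Psi$ has compact support,
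\[
\int\big(|\nabla\Phi_\eps|^2-|\nabla\Phi|^2\big)=\int\big(|\nabla\Psi_\eps|^2-|\nabla\Psi|^2\big)
=-2\eps\Rea\int g^2\,\partial_{\bar\zeta}\eta+O(\eps^2)=2\pi\beta_i\eps+O(\eps^2).
\]
Likewise, replacing $a_i$ by $a_i-\eps$ costs $2\pi\alpha_i\eps+O(\eps^2)$. We may move any two endpoints, in either direction, keeping the total length fixed. By optimality, all the $\alpha_i$ and $\beta_i$ equal one number $\beta$. It is positive, as otherwise $\Phi$ would be constant. Therefore
\[
g(t)^2=t^2+\beta\int_S\frac{dt'}{(t-t')^2}>0\qquad\text{for }t\in\R\setminus S.
\]
On a bounded gap of $S$, the function $\Psi(\cdot,0)$ would vanish at both ends, so its derivative $g$ would vanish inside. Thus $S$ is an interval, and $e(S)\ge\pi b^4/8$ by \eqref{eq:interval}. This proves the claim for all finite unions of intervals.

\emph{Step 3. General sets.} Let $\Phi$ be admissible for $S$, with finite energy. Let $\Phi_h$ be its mollifications, and define $\Psi$, $\Psi_h$ by subtracting $\frac12\Rea\zeta^2$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $S$, and let $\tau_\eps$ be the truncation at the levels $\pm\eps$. The function $\Phi_h-\chi\tau_\eps(\Psi_h)$ equals $t^2/2$ at the points $(t,0)$ near $S$ where $|\Psi_h|<\eps$. These form an open subset of $\R$, of measure at least $|S|-o(1)$ by the convergence of the traces. We apply Step 2 to finite unions of intervals exhausting it, and let $h\to\infty$:
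\[
\int_{\R^2}|\nabla(\Phi-\chi\tau_\eps(\Psi))|^2\ge\frac\pi8\Big(\frac{|S|}2\Big)^4.
\]
Finally, $\tau_\eps(\Psi)\to0$ in $H^1_{\rm loc}$ as $\eps\to0$.
\end{proof}

We shall pass to the limit in \eqref{eq:Du} at two different scales, by means of the following fact.

\begin{lemma}\label{lem:lsc}
On $\R^2$ or on the unit sphere, let $f_h$ be bounded in $L^1_{\rm loc}$, and let $\mu_h$ be measures of bounded mass. Assume that
\begin{equation}\label{eq:lsc}
|Df_h|(O)\le(1+o(1))\sqrt{2|O|\mu_h(O)}+o(1),
\end{equation}
uniformly for Borel subsets $O$ of any fixed compact set. Then, up to a subsequence, $f_h\to f\in H^1_{\rm loc}$ in $L^2_{\rm loc}$, and $\frac12\int_O|\nabla f|^2\le\liminf\mu_h(O)$ for every open set $O$.
\end{lemma}
\begin{proof}
Up to a subsequence, $f_h\to f$ in $L^1_{\rm loc}$ and $\mu_h\overset*\rightharpoonup\mu_\infty$. Then $|Df|(O)^2\le2|O|\mu_\infty(\overline O)$ for bounded open $O$. So $Df$ is absolutely continuous and, by differentiation of measures, $\frac12|\nabla f|^2\,d\xi\le\mu_\infty$.

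On a fixed disk (or on the sphere), the set where the approximate upper limit of $|f_h|$ exceeds $M$ has measure $O(1/M)$. By the coarea formula and \eqref{eq:lsc}, the total variation of $(|f_h|-M)^+$ is $O(M^{-1/2})+o(1)$. For $M$ large this function vanishes on half of the domain, so the Sobolev inequality in dimension two gives the same bound for its $L^2$ norm. Hence the convergence holds in $L^2_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take any sequence $v\to\infty$ and sets $E=E_v$ of volume $v$ with $P(E;\Omega)=I_\Cc(v)+o(L)$. We pass to subsequences without further notice. We have $-\delta=\Rc(v)+o(L)\ge cL$, so Sections \ref{sec:fill} and \ref{sec:polar} apply. By \eqref{eq:fill} and Proposition \ref{prop:key},
\[
cL\le\ell\le CL,\qquad\mu(\R^3)\le CL.
\]
Fix $A$ large. If $d>ML$, then \eqref{eq:count} gives $cL\le C_Ar^2/d^2$. In any case, therefore, $|x_j|\le C_AL$ for all $j\in\Sigma_A$. By \eqref{eq:annulus} it follows that
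\begin{equation}\label{eq:z}
|z|=(1+o(1))r.
\end{equation}
For each $v$ we rotate the $y$-plane so that $z=(0,0,-|z|)$. We may assume that the length of the projection of $K$ on the line orthogonal to $z''$ converges to some $w_\infty\le w$. We may also assume that the sets $\{x_j/L:j\in\Sigma_A\}$ converge in the Hausdorff distance to a compact set $S$.

Since $\mathrm{div}\,X=2/|p-z|$, the divergence theorem and $|F|=|B_{r_F}|$ give
\[
D=\mu(\R^3)-T,\qquad T:=\int_{F\triangle B_{r_F}(z)}\Big|\frac2{|p-z|}-\frac2{r_F}\Big|\,dp.
\]
In particular $T\le CL$. By \eqref{eq:fill},
\begin{equation}\label{eq:balance}
-\delta\le P(F;\Cc)-D=\int_{\partial^*F\cap\Cc}\nu\cdot X\,d\Hc^2+T-\mu(\Omega).
\end{equation}
We estimate the three terms.

\emph{Step 1. The flux through the obstacle.} Each ray meets $\Cc$ in an interval, so for $Y=\Cc$ the sum in \eqref{eq:area} is at most $1$. By \eqref{eq:annulus} and $P(F;\Cc)\le CL$, the flux in \eqref{eq:balance} is at most $|\Pi(\partial^*F\cap\Cc)|+o(L)$.

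We use the covering of Lemma \ref{lem:fill}. The sets associated with $\Sigma\setminus\Sigma_A$ have projections of total area at most $CL/A$. The others are eventually contained in $LS'\times K$, where $S'\supset S$ is any finite union of bounded open intervals. The area element of $\Sp$ is $r\,dx\,d\vartheta$, where $\vartheta$ is the angle around the line $\R\times\{z''\}$. By \eqref{eq:z}, $K$ is seen from $z''$ under an angle $(w_\infty+o(1))/r$, and on $LS'\times K$ the map $\Pi$ changes $x$ by $o(L)$. Hence $|\Pi(LS'\times K)|\le(w_\infty|S'|+o(1))L$. As $S'$ is arbitrary,
\begin{equation}\label{eq:flux}
\limsup\frac1L\int_{\partial^*F\cap\Cc}\nu\cdot X\,d\Hc^2\le w_\infty|S|+\frac CA.
\end{equation}

\emph{Step 2. The scale of the contact region.} For $\xi\in\R^2$ with $|\xi|<r/L$, let $\theta(\xi)$ be the point of the upper half of $\Sp$ whose first two coordinates are $L\xi$. Set
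\[
\Phi_r(\xi)=r^{-1/3}\big(u(\theta(\xi))-|z|\big).
\]
Since $L^{3/2}=r$, \eqref{eq:Du} gives \eqref{eq:lsc} for $\Phi_r$, with the measures $O\mapsto\hmu(\theta(O))/L$.

Given $t\in S$, choose $j\in\Sigma_A$ with $x_j/L\to t$. Then $t_j=|z|+(1+o(1))x_j^2/(2r)+O(1)$, so $r^{-1/3}(t_j-|z|)\to t^2/2$. For $s>0$, the cap $U_{sL}(\theta_j)$ converges in the coordinate $\xi$ to the disk $B^2_s((t,0))$. By \eqref{eq:height} and the Poincar\'e inequality, $\Phi_r$ is therefore bounded in $L^1_{\rm loc}$. Again by \eqref{eq:height}, the limit $\Phi$ given by Lemma \ref{lem:lsc} satisfies
\[
\Big|\frac{t^2}2-(\Phi)_{B^2_s((t,0))}\Big|\le C_A\sqrt s\qquad\text{for all }t\in S,\ s>0.
\]
Letting $s\to0$, we see that the trace of $\Phi$ equals $t^2/2$ a.e.\ on $S$. Thus
\begin{equation}\label{eq:micro}
\int_{\R^2}|\nabla\Phi|^2\ge e(S).
\end{equation}

\emph{Step 3. The scale of the drop.} On the unit sphere set $H_r(\omega)=r^{-1/3}(u(z+r\omega)-r_F)$. We compute $T$ in polar coordinates, using \eqref{eq:annulus}. A direction outside $\mathcal N$ contributes
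\[
\int_{r_F}^u\frac{2t(t-r_F)}{r_F}\,dt=(1+o(1))(u-r_F)^2.
\]
By \eqref{eq:per}, the directions in $\mathcal N$ fill a solid angle at most $CL/r^2$. On them, both the contribution to $T$ and $(u-r_F)^2$ are $o(r^2)$. Hence
\[
\frac TL=(1+o(1))\int H_r^2+o(1),
\]
and $H_r$ is bounded in $L^2$. Moreover $|F|=|B_{r_F}|$ gives
\[
r_F^2\,r^{1/3}\Big|\int H_r\Big|\le\int_{F\triangle B_{r_F}(z)}\Big|1-\frac{r_F^2}{|p-z|^2}\Big|\,dp\le CrT,
\]
so $\int H_r\to0$. By \eqref{eq:Du}, Lemma \ref{lem:lsc} applies to $H_r$, with the measures $O\mapsto\hmu(z+rO)/L$. Its limit $H$ has zero mean, and the first positive eigenvalue of the unit sphere is $2$. Therefore
\begin{equation}\label{eq:macro}
\lim\frac TL=\int H^2\le\frac12\int|\nabla H|^2.
\end{equation}

\emph{Conclusion.} Let $O$ be open and relatively compact in $\R^2\setminus\{\xi_2=0\}$. Let $O'$ be open and relatively compact in the unit sphere minus the circle $\{\omega_2=0\}$. For $r$ large, the sets $\theta(O)$ and $z+rO'$ are disjoint. They are also disjoint from $\Pi(\partial^*F\cap\Cc)$, on which the second coordinate is bounded. So $\mu(\Omega)\ge\hmu(\theta(O))+\hmu(z+rO')$. By Lemma \ref{lem:lsc} and the arbitrariness of $O$ and $O'$,
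\[
\liminf\frac{\mu(\Omega)}L\ge\frac12\int_{\R^2}|\nabla\Phi|^2+\frac12\int|\nabla H|^2.
\]
We insert this and \eqref{eq:flux}--\eqref{eq:macro} in \eqref{eq:balance}, and use Proposition \ref{prop:planar} and \eqref{eq:max}:
\[
\limsup\frac{\Rc(v)}L\le w_\infty|S|-\frac12e(S)+\frac CA\le3\pi^{-1/3}w_\infty^{4/3}+\frac CA.
\]
The center $z$ does not depend on $A$. So we may first select a subsequence along which $\Rc(v)/L$ and the projected lengths converge, and then let $A\to\infty$. Since $w_\infty\le w$, Proposition \ref{prop:below3} yields the first claim of the theorem, together with $w_\infty=w$.

By \eqref{eq:small} and \eqref{eq:mu}, $|E\triangle B_r(z)|=o(v)$. Any centers $z_v$ as in the statement thus satisfy $|z_v-z|=o(r)$, and the second claim follows from \eqref{eq:z} and $w_\infty=w$.
\end{proof}

\end{document}
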